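\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ib}{\bar I_{\mu}}
\newcommand{\ps}{\bar\psi}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title{Quantum Lefschetz theorem by cancellation of poles}
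\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jun Wang's genus-zero quantum Lefschetz theorem for
complete intersections of semi-positive line bundles in Deligne--Mumford stacks,
including extended variables. We restrict the equivariant $J$-function of a
deformation to the normal cone to a fixed copy of the complete intersection. The
hypergeometric factor cancels the poles of this series away from $z=0$, and it
also undoes the twist by the normal bundle. The theorem follows by setting the
equivariant parameter to zero. The proof needs no root stacks, edge contributions
or recursive relations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The genus-zero \emph{Gromov--Witten invariants} of a smooth stack $X$ are recorded
by Givental's \emph{Lagrangian cone} $\cL_X$ \cite{Gi,Ts}. Given a complete
intersection $Y\subset X$, a \emph{quantum Lefschetz theorem} turns points of
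$\cL_X$ into points of $\cL_Y$ by multiplying each coefficient by an explicit
hypergeometric factor. There have been three main approaches.
\begin{enumerate}
\item For \emph{convex} line bundles one compares the virtual classes of $X$ and
$Y$ directly \cite{KKP,CG,CCIT1}. On an orbifold this comparison can fail even for
a positive line bundle \cite{CGI}.
\item When $X$ is a GIT quotient, quasimap wall-crossing replaces convexity
\cite{W1,Zh,JSZ}.
\item Wang \cite{W2} treated an arbitrary $X$ and \emph{semi-positive} line
bundles. He localizes on two auxiliary root stacks, computes their edge
contributions, and shows that two series obey the same recursion. A third
localization handles the degrees on which the line bundle has weight zero.
\end{enumerate}
This paper gives a short proof of the theorem of \cite{W2} in its full generality.
We localize once, on one space, and we do not evaluate any edge contribution. No
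result of \cite{W1,W2} is used.

\subsection{Main theorem}\label{ss:main}
Fix a smooth Deligne--Mumford stack $X$ with projective coarse moduli and line
bundles $L_1,\dots,L_r$ on it. Assume that they are semi-positive:
$\beta(L_j)\ge0$ for all $\beta\in\Eff(X)$. Let $s=(s_1,\dots,s_r)$ be a regular
section of $E=\bigoplus_jL_j$ whose zero locus $Y$ is smooth. Write
$i:\Ib Y\to\Ib X$ for the induced map of rigidified inertia stacks.

Take $\Z_2$-graded variables $t_1,\dots,t_N$ and weights
$w_{ij}\in\mathbb Q_{\ge0}$. For an \emph{extended degree}
$d=(\beta,\vec k)\in\Eff(X)\times\Z_{\ge0}^N$, put
\begin{equation}\label{eq:deg}
Q^d=q^\beta t_1^{k_1}\cdots t_N^{k_N},\qquad
\delta_j(d)=\beta(L_j)+\sum_iw_{ij}k_i .
\end{equation}
Let $\mu=\sum_{d\ne0}Q^d\mu_d$ be an even series with
$\mu_d\in H^*(\Ib X,\C)[z]$. Following \cite{W2}, call it \emph{admissible} if each
$\mu_d$ is supported on the components where $\age(L_j)\equiv-\delta_j(d)$ modulo
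$\Z$ for all $j$. Let $J^X(\mu)=z+\sum_{d\ne0}Q^dJ^X_d$ be the point of $\cL_X$
with input $\mu$; see \eqref{eq:J}. Its \emph{hypergeometric modification} is
\begin{equation}\label{eq:tw}
J^{X,tw}=z+\sum_{d\ne0}Q^dJ^X_d\prod_{j=1}^r\ \prod_{0\le m<\delta_j(d)}
\bigl(c_1(L_j)+(\delta_j(d)-m)z\bigr).
\end{equation}

\begin{theorem}[Wang; = Theorem \ref{thm:main}]\label{thm:intro}
For every admissible $\mu$, the series $i^*J^{X,tw}$ is a point of $\cL_Y$. Here
the Novikov variables of $Y$ are specialized along $\Eff(Y)\to\Eff(X)$.
\end{theorem}

In \cite{W2} the theorem is reduced to $r=1$ by induction. That reduction uses the
smoothness of the partial intersections $\{s_1=\dots=s_j=0\}$, which does not
follow from the smoothness of $Y$. We therefore treat all $r$ at once. This is the
only reason that resolution of singularities appears below.

\subsection{Relation to twisted Gromov--Witten invariants}
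The proof in the convex case has two halves. First, quantum Riemann--Roch places an
equivariant version of \eqref{eq:tw} on the cone of $X$ twisted by the Euler class
of $E$ \cite{CG,Ts,CCIT1}. This half holds for arbitrary line bundles and does not
involve a section. Second, one passes from the twisted theory of $X$ to the theory
of $Y$. This is the half that needs convexity. Coates, Corti, Iritani and Tseng
predicted that the conclusion survives whenever the non-equivariant limit exists.
The prediction needs correction in general \cite{SW}, and Theorem \ref{thm:intro}
is a broad case in which it holds.

We keep the first half, but apply it to the theory of $Y$ twisted by the
\emph{inverse} Euler class of its normal bundle. The comparison between $X$ and $Y$
is made by the geometric argument of \S\ref{s:proof}.

\subsection{Sketch of the main idea of the proof}
Suppose that $r=1$, and let $W$ be the blow-up of $X\times\PP^1$ along
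$Y\times\{0\}$, with $\C^*$ acting through $\PP^1$. The strict transform of
$Y\times\PP^1$ meets the fiber over $0$ in a fixed copy $Y_0$ of $Y$. Let $F$ be the
restriction to $Y_0$ of the equivariant $J$-function of $W$. Let $\Gamma$ be the
modification \eqref{eq:tw} with $c_1(L)$ replaced by $c_1(L)+\lambda$. We make three
observations.
\begin{enumerate}
\item Expanded at $z=\infty$, the series $F$ has no negative powers of $\lambda$.
At $\lambda=0$ it equals $i^*J^X$, because $Y_0$ can be moved into a general fiber.
\item Expanded at $z=0$, the series $F$ lies on the twisted cone of $Y$, and
$\Gamma$ carries it to $\cL_Y$.
\item The operator $\Gamma$ cancels all poles of $F$ away from $z=0$. Indeed, on
the fixed loci that produce such poles, the hypergeometric factor is the Euler class
of a jet bundle with a nowhere vanishing section.
\end{enumerate}
By (3), the two expansions of $\Gamma F$ agree. Thus $\Gamma F$ is a point of
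$\cL_Y$ that is polynomial in $\lambda$, and its value at $\lambda=0$ is
$i^*J^{X,tw}$.

Several of these ingredients come from earlier work. Localization on the
deformation to the normal cone was applied to quantum Lefschetz by Fan and Lee
\cite{FL2} and by Wang \cite{W2}, whose proof also rests on polynomiality in
$\lambda$. Gu\'er\'e \cite{Gu} used equivariant degenerations to avoid convexity.
Iritani \cite{Ir} combined the same blow-up, restriction to its fixed loci and
quantum Riemann--Roch to study the quantum cohomology of blow-ups. Lemma
\ref{lem:split} is an argument of Givental and Brown \cite{Br}; see also
\cite{CCIT2,FL1}. Section \ref{s:untwist} is the argument of \cite{CG} and
\cite[Theorem 4.6]{CCIT1} run backwards. Reading products of classes
$c_1(L)+a\psi$ as vanishing conditions on jets is familiar from Gathmann \cite{Ga}.
What we add is observation (3), and the fact that it joins (1) and (2) into a proof.

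\subsection{Outline}
Section \ref{s:back} fixes the definitions. Section \ref{s:untwist} shows that
$\Gamma$ removes the twist. Section \ref{s:proof} constructs $W$, carries out the
localization and proves the theorem.

\subsection{Notation and convention}
Stacks are defined over $\C$, and cohomology has complex coefficients. The
fractional part of $a$ is $\langle a\rangle$. The equivariant parameter of $\C^*$ is
$\lambda$, the character with first Chern class $k\lambda$ is $\C_{k\lambda}$, and
$e$ is the equivariant Euler class. We write $[F]_+$ for the part of $F$ with
nonnegative powers of $z$. We replace $z$ by $-z$ in the usual definition of the
cone, so that its points begin with $+z$. Odd variables and odd classes obey the
Koszul rule. All our inputs are even, so no signs appear.

\section{Background on Gromov--Witten theory}\label{s:back}

\subsection{Admissible series}
Let $Z$ be a smooth Deligne--Mumford stack with projective coarse moduli, equipped
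with line bundles $L_1,\dots,L_r$. Put $H_Z=H^*(\Ib Z)$. The classes
$\rho_j=c_1(L_j)$ act on $H_Z$ by cup product. At a point $(x,g)$ of $\Ib Z$, the
element $g$ acts on $L_j|_x$ by $\exp(2\pi\sqrt{-1}\,\age(L_j))$. This defines a
locally constant function $\age(L_j)$ with values in $[0,1)$.

\begin{definition}
A \emph{monoid of extended degrees} is a commutative monoid $D$ with the following
additive maps:
\begin{enumerate}
\item a function $|\cdot|:D\to\mathbb R_{\ge0}$ that vanishes only at $0$ and has
finite sublevel sets;
\item a map with finite fibers from the effective curve classes under consideration
to $D$, written $\beta\mapsto\beta$;
\item weights $\delta_j:D\to\mathbb Q_{\ge0}$ with $\delta_j(\beta)=\beta(L_j)$.
\end{enumerate}
\end{definition}

We use only the monoid of \eqref{eq:deg} and one enlargement of it, defined in
\S\ref{ss:aux}.

\begin{definition}
Let $F=\sum_{d\in D}Q^dF_d$ be an even series whose coefficients are cohomology
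classes on $\Ib Z$ depending on $z$ and possibly on $\lambda$. It is
\emph{admissible} if each $F_d$ is supported where
$\age(L_j)=\langle-\delta_j(d)\rangle$ for all $j$. It is an \emph{admissible
input} if moreover $F_0=0$ and $F=[F]_+$.
\end{definition}

Define the operator $\Gamma$ by $\Gamma F=\sum_dQ^d\,\Gamma_d(\lambda,z)F_d$, where
\begin{equation}\label{eq:Gamma}
\Gamma_d(\lambda,z)=\prod_{j=1}^r\
\prod_{\substack{0<a\le\delta_j(d)\\ \delta_j(d)-a\in\Z}}(\rho_j+\lambda+az).
\end{equation}
In this notation $J^{X,tw}=\Gamma J^X(\mu)|_{\lambda=0}$.

\subsection{Background on orbifold Gromov--Witten theory}
Let $\cK_{n,\beta}(Z)$ be the stack of genus-zero twisted stable maps of degree
$\beta$ with markings $1,\dots,n,\star$ \cite{AGV}. Let $\pi$ be its universal curve
and $f$ the universal map. The last marking is a gerbe $p_\star$, whose order we
denote by $\ell$. Let $\ps_i$ be the cotangent classes of the coarse curve. Put
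$(\widetilde{ev_\star})_*=\iota_*\circ(ev_\star)_*\circ\ell$, where $\iota$ is the
inversion of $\Ib Z$. The $J$-function with input $\tau$ is
\begin{equation}\label{eq:J}
J^Z(\tau)=z+\tau(z)+\sum_{n,\beta}\frac{Q^\beta}{n!}\,(\widetilde{ev_\star})_*
\left(\frac{\prod_{i=1}^nev_i^*\tau(-\ps_i)}{z-\ps_\star}\cap
[\cK_{n,\beta}(Z)]^{\vir}\right),
\end{equation}
expanded in powers of $z^{-1}$. If $\tau_0=0$, only finitely many terms contribute
to each $Q^d$. The cone $\cL_Z$ consists of these series. Thus $G$ lies on $\cL_Z$
exactly when
\[
G=J^Z([G]_+-z).
\]

\begin{lemma}\label{lem:RR}
Let $d=\beta+d_1+\dots+d_n$. Let $f:C\to Z$ be a point of $\cK_{n,\beta}(Z)$ at
whose $i$-th marking $L_j$ has age $\langle-\delta_j(d_i)\rangle$, for
$1\le i\le n$. Then $L_j$ has age $\langle\delta_j(d)\rangle$ at $p_\star$, and
\[
\chi\bigl(C,f^*L_j(-p_\star)\bigr)
=\lceil\delta_j(d)\rceil-\sum_i\lceil\delta_j(d_i)\rceil .
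\]
\end{lemma}

\begin{proof}
Riemann--Roch for a line bundle on a genus-zero twisted curve reads
$\chi=1+\deg-\sum\age$, with the sum over the markings \cite[Theorem 7.2.1]{AGV}.
Note that $\langle-x\rangle=\lceil x\rceil-x$. The first claim follows because
$\chi(f^*L_j)$ is an integer. Twisting by $-p_\star$ lowers the degree by $1/\ell$
and changes the age at $p_\star$ to $\langle\delta_j(d)-1/\ell\rangle$. So the Euler
characteristic is
$1+\lfloor\delta_j(d)-1/\ell\rfloor-\sum_i\lceil\delta_j(d_i)\rceil$. This is the
stated number, since $\ell\delta_j(d)\in\Z$.
\end{proof}

The inversion $\iota$ negates ages modulo $\Z$. Hence \eqref{eq:J} is admissible for
every admissible input. This remains true if the virtual classes are replaced by any
other even classes.

\section{An untwisting relation about the Lagrangian cone}\label{s:untwist}

In this section we use only the stack $Y$ with the line bundles $L_j|_Y$, and $D$ is
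any monoid of extended degrees. On $\cK_{n,\beta}(Y)$ put
$\mathcal E=R^\bullet\pi_*(f^*E(-p_\star))$. Let $\mathbf c$ be the multiplicative
class with $\mathbf c(L)=(1+c_1(L)/\lambda)^{-1}$ on line bundles. Equivalently,
\[
\mathbf c=\exp\sum_{k\ge1}b_k\,\mathrm{ch}_k,\qquad b_k=(-1)^k(k-1)!\,\lambda^{-k}.
\]
Define $J^{Y,\lambda}(\tau)$ and $J^{Y,\mathbf c}(\tau)$ by capping the virtual
class in \eqref{eq:J} with
\begin{equation}\label{eq:twists}
\frac1{e(\mathcal E\otimes\C_\lambda)}
=\lambda^{-\operatorname{rank}\mathcal E}\,\mathbf c(\mathcal E)
\qquad\text{and}\qquad \mathbf c(\mathcal E),
\end{equation}
respectively. These are the usual twisted $J$-functions. The twist by $-p_\star$
accounts for taking dual bases with respect to the twisted pairing.

Let $\cH$ be the space of series $\sum_dQ^dF_d$ with
$F_d\in H_Y[z,z^{-1}][\![\lambda^{-1}]\!]$, and let $\cH_+=[\cH]_+$. Call
$\tau\in\cH_+$ \emph{small} if it is even and $\tau_0$ is divisible by
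$\lambda^{-1}$. For small $\tau$ the series $J^Y(\tau)$ and $J^{Y,\mathbf c}(\tau)$
converge in $\cH$. They form the cones $\cL$ and $\cL^{\mathbf c}$. The tangent space
$T_F$ of $\cL$ at $F=J^Y(\tau)$ is the image of the derivative
$d_\tau J^Y:\cH_+\to\cH$. Since $[d_\tau J^Y(v)]_+=v$, a vector of $T_F$ is
determined by its nonnegative part.

\subsection{Two standard results}
For a small $\sigma$ independent of $z$ and for $\alpha\in H_Y$, put
$S_\sigma\alpha=\partial_\alpha J^Y(\sigma)$. Extend $S_\sigma$ linearly in $z$,
$\lambda^{-1}$ and $Q$. Let $*_\sigma$ be the big quantum product.

\begin{theorem}[{\cite{Gi}, \cite[\S3.1]{Ts}, \cite[\S3 and Appendix B]{CCIT1}}]
\label{thm:cone}
For each $F\in\cL$ there is a small $\sigma$ independent of $z$ such that
$T_F=S_\sigma\cH_+$ and $F\in zT_F$. Moreover,
$z\partial_\alpha S_\sigma=S_\sigma\circ(\alpha\,*_\sigma)$.
\end{theorem}

\begin{theorem}[{Quantum Riemann--Roch \cite{Ts}, in the form
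\cite[Theorem 4.1]{CCIT1}}]\label{thm:QRR}
We have $\cL^{\mathbf c}=\Delta\cL$, where
\[
\Delta=\exp\sum_{j=1}^r\sum_{k\ge1}b_k\sum_{l+m=k+1}
\frac{B_m(\age(L_j))}{m!}\,\frac{\rho_j^{\,l}}{l!}\,(-z)^{m-1}
\]
and the $B_m$ are the Bernoulli polynomials.
\end{theorem}

Introduce the series
\[
g(x)=\sum_{k\ge1}\frac{z^kB_{k+1}(-x/z)}{k(k+1)\lambda^k}
\ \in\ z^{-1}\lambda^{-1}\C[x,z][\![\lambda^{-1}]\!].
\]
The identities $B_n(v+w)=\sum_m\binom nmB_m(v)w^{n-m}$ and
$B_n(w+1)-B_n(w)=nw^{n-1}$ give
\begin{equation}\label{eq:g}
\Delta=\exp\sum_jg\bigl(\rho_j-\age(L_j)z\bigr),\qquad
g(x)-g(x-z)=\log(1+x/\lambda).
\end{equation}

\subsection{Untwisting relation}
Let $\theta_j$ be the derivation with $\theta_jQ^d=\delta_j(d)Q^d$. Put
\[
\nabla_j=\rho_j+z\theta_j,\qquad A=\sum_jg(\nabla_j).
\]

\begin{lemma}\label{lem:flow}
The operator $\exp(A)$ maps $\cL$ to itself.
\end{lemma}

\begin{proof}
Let $F\in\cL$, with $T_F=S_\sigma\cH_+$. By the divisor equation
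\cite[Theorem 8.3.1]{AGV}, applying $\nabla_j$ to $S_\sigma\alpha$ with $\sigma$
held constant gives $z\partial_{\rho_j}S_\sigma\alpha$. The chain rule and Theorem
\ref{thm:cone} then give
\[
\nabla_j(S_\sigma v)
=S_\sigma\bigl(z\theta_jv+(\rho_j+\theta_j\sigma)*_\sigma v\bigr),
\qquad v\in\cH_+ .
\]
So $T_F$ is preserved by $z$ and by each $\nabla_j$, hence by $zA$. Since
$z^{-1}F\in T_F$, we obtain $AF\in T_F$.

Now let $F=J^Y(\tau)$. Because $A$ is divisible by $\lambda^{-1}$, the equation
\[
\partial_x\tau^x=[AJ^Y(\tau^x)]_+,\qquad\tau^0=\tau,
\]
can be solved order by order in $\lambda^{-1}$. The solution is small and its
coefficients are polynomials in $x$. For each $x\in\C$, the vectors
$\partial_xJ^Y(\tau^x)$ and $AJ^Y(\tau^x)$ lie in the same tangent space and have the
same nonnegative part. They are therefore equal, and $\exp(A)F=J^Y(\tau^1)$.
\end{proof}

\begin{proposition}\label{prop:untwist}
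Let $\tau$ be an admissible input with coefficients in
$H_Y[z](\!(\lambda^{-1})\!)$. Then $G=\Gamma J^{Y,\lambda}(\tau)$ satisfies
$G=J^Y([G]_+-z)$.
\end{proposition}

\begin{proof}
The product \eqref{eq:Gamma} has $\nu(d)=\sum_j\lceil\delta_j(d)\rceil$ factors. Put
$\Gamma'_d=\lambda^{-\nu(d)}\Gamma_d$ and $\tau'_d=\lambda^{\nu(d)}\tau_d$. In a
term of total degree $d$ with insertions $\tau_{d_1},\dots,\tau_{d_n}$, Lemma
\ref{lem:RR} gives $\operatorname{rank}\mathcal E=\nu(d)-\sum_i\nu(d_i)$. By
\eqref{eq:twists}, it follows that $G=\Gamma'J^{Y,\mathbf c}(\tau')$.

Suppose first that $\tau'\in\cH_+$. By \eqref{eq:g}, the logarithm of $\Gamma'_d$
telescopes:
\[
\log\Gamma'_d=\sum_j\Bigl(g\bigl(\rho_j+\delta_j(d)z\bigr)
-g\bigl(\rho_j-\langle-\delta_j(d)\rangle z\bigr)\Bigr).
\]
Thus $\Gamma'$ acts on admissible series as $\exp(A)\Delta^{-1}$. The series
$J^{Y,\mathbf c}(\tau')$ is admissible and lies on $\cL^{\mathbf c}$. So $G\in\cL$ by
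Theorem \ref{thm:QRR} and Lemma \ref{lem:flow}.

In general, fix $d$. The $Q^d$-coefficient of $G-J^Y([G]_+-z)$ involves only
finitely many coefficients of $\tau$, so we may assume that the others vanish. Replace
$\tau$ by $x\tau$ with $x\in\C(\!(\lambda^{-1})\!)$. That coefficient becomes a
polynomial in $x$. By the first case it vanishes at $x=\lambda^{-m}$ for all large
$m$. Hence it vanishes at $x=1$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We return to the setting of \S\ref{ss:main}, with $D=\Eff(X)\times\Z_{\ge0}^N$.

\subsection{A modification of the deformation to the normal cone}
Let $\C^*$ act trivially on $X$ and act on $\PP^1$ so that
$T_0\PP^1=\C_{-\lambda}$. Let $y$ be the affine coordinate of $\PP^1$. In a stack over
$\PP^1$, call a curve or its class \emph{vertical} if it has degree zero over $\PP^1$.

\begin{lemma}\label{lem:W}
There is a smooth Deligne--Mumford stack $W$ with a $\C^*$-action and an equivariant
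projective morphism $(\pr,y):W\to X\times\PP^1$, together with equivariant line
bundles $M_j$ and invariant sections $u_j$ of $M_j$, such that the following hold.
\begin{enumerate}
\item Over $\PP^1\setminus\{0\}$ the morphism is an isomorphism, and
$(M_j,u_j)=\pr^*(L_j,s_j)$.
\item The locus $P=\{u_1=\dots=u_r=0\}$ maps isomorphically onto $Y\times\PP^1$. Its
fiber $Y_0$ over $0$ satisfies $M_j|_{Y_0}=L_j\otimes\C_\lambda$ and has normal bundle
$\mathcal N=(E\otimes\C_\lambda)\oplus\C_{-\lambda}$ in $W$.
\item Each $M_j$ has nonnegative degree on every vertical curve.
\end{enumerate}
In particular, $W$ has projective coarse moduli, and $Y_0$ is open and closed in its
fixed locus.
\end{lemma}

\begin{proof}
Let $I_j$ be the ideal of $\{s_j=0\}\times\{0\}$, and let $W'$ be the blow-up of
$X\times\PP^1$ along $I_1\cdots I_r$. Each $I_j\cO_{W'}$ is invertible. Put
$M_j=\pr^*L_j\otimes I_j\cO_{W'}$, and let $u_j$ be $s_j$ regarded as a section of
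$M_j$. Property (1) is clear. Since $s_j$ and $y$ generate $I_j$, the bundle $M_j$ is
a quotient of $\cO\oplus(\pr^*L_j\otimes\cO_{\PP^1}(-1))$. Both summands have
nonnegative degree on an irreducible vertical curve, and one of them maps
nontrivially to $M_j$ on that curve. This gives (3).

At a point over $y=0$ where all $u_j$ vanish, no $s_j$ generates $I_j\cO_{W'}$, so $y$
generates each of these ideals. The chart of $W'$ over $\mathbb A^1$ on which $y$
generates them all is
\[
U=\{(x,u,y)\in\mathrm{Tot}(E)\times\mathbb A^1:\ s(x)=yu\}.
\]
Indeed, $U$ is smooth over $\mathbb A^1$ because $ds$ is surjective along $Y$. So $y$
is not a zero divisor on $U$, and locally $\cO_U=\cO_X[y,s_1/y,\dots,s_r/y]$. On $U$
we have $I_j\cO_U=y\cO_U$, and the $u_j$ are the fiber coordinates. This gives (2).

If $r=1$, then $W'$ is smooth and we take $W=W'$. In general we use functorial
resolution \cite{Te}: a reduced algebraic stack of finite type over $\C$ becomes
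smooth after a sequence of blow-ups with centers over its singular locus. Applied to
$[W'/\C^*]$, this gives an equivariant resolution $W\to W'$ that is an isomorphism
over $U$ and over $y\ne0$. The pullbacks of $M_j$ and $u_j$ still satisfy (1)--(3).
\end{proof}

For $b\in\PP^1$, let $\kappa_b:\Ib Y\to\Ib W$ be induced by the fiber of $P$ over $b$.

\subsection{Auxiliary series}\label{ss:aux}
On $W$ we use the line bundles $M_j$, and we count only curves whose classes lie in
the monoid $\Eff^v(W)$ of vertical effective classes. The extended degrees are
\[
\widetilde D=D\times\Eff^v(W),\qquad \delta_j(d,\gamma)=\delta_j(d)+\gamma(M_j).
\]
The weights are nonnegative by Lemma \ref{lem:W}(3). Through the inclusion of $Y_0$,
this is also a monoid of extended degrees for $Y$.

Define $\tilde\mu$ to be $\pr^*\mu$ on the connected components of $\Ib W$ that meet
$\{y\ne0\}$, and zero on the others. On components of the first kind, $M_j$ and
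$\pr^*L_j$ have the same age by Lemma \ref{lem:W}(1). Hence $\tilde\mu$ is an
admissible input. These components contain $\Ib P=\Ib Y\times\PP^1$, so
$\kappa_0^*\tilde\mu=i^*\mu$. Form \eqref{eq:J} equivariantly, and set
\[
F=\kappa_0^*J^W(\tilde\mu).
\]
The evaluation maps are proper, so $\lambda$ is not inverted in this definition:
\begin{equation}\label{eq:poly}
F_d\in H_Y[\lambda](\!(z^{-1})\!)\qquad\text{for all }d\in\widetilde D .
\end{equation}

The fiber over $\infty$ embeds $\Eff(X)$ in $\Eff^v(W)$, with left inverse $\pr_*$.
Put $D'=D\times\Eff(X)\subset\widetilde D$. This submonoid contains the classes of
curves in $Y_0$, because such curves can be moved along $P$. The addition map
$D'\to D$ has finite fibers and preserves the weights $\delta_j$.

\begin{lemma}\label{lem:limit}
The series $F|_{\lambda=0}$ is supported on $D'$, and the addition map $D'\to D$
sends it to $i^*J^X(\mu)$.
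\end{lemma}

\begin{proof}
Setting $\lambda=0$ forgets the action. In ordinary cohomology
$\kappa_0^*=\kappa_\infty^*$, since $\PP^1$ is connected. A connected vertical curve
lies in a single fiber. So the stable maps that send $p_\star$ into $\{y\ne0\}$ form
the stacks $\cK_{n,\beta}(X)\times(\PP^1\setminus\{0\})$. Their virtual classes are
the product classes, because $H^1(C,\cO_C)=0$. Restricting \eqref{eq:J} to the fiber
over $\infty$ therefore gives the sum that defines $J^X(\mu)$.
\end{proof}

\subsection{Localization analysis}
The virtual localization formula \cite{GP,CKL} says that, after inverting $\lambda$,
the class $[\cK_{n,\gamma}(W)]^{\vir}$ is the sum of the push-forwards of
$[\cF]^{\vir}/e(N^{\vir}_\cF)$ over the components $\cF$ of the fixed locus. Here
$[\cF]^{\vir}$ and $N^{\vir}_\cF$ come from the fixed and moving parts of the
obstruction theory.

Only components on which $p_\star$ maps to $Y_0$ contribute to $F$. The normal bundle
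of $\kappa_0$ is the age-zero part $\mathcal N^{\inv}$ of $\mathcal N$. By the
self-intersection formula, such a component contributes through the class
\[
[\cF]^{\loc}=\frac{ev_\star^*e(\mathcal N^{\inv})}{e(N^{\vir}_\cF)}\cap[\cF]^{\vir},
\]
with $ev_\star$ now taking values in $\Ib Y$.

Let $f:C\to W$ be a fixed map with $f(p_\star)\in Y_0$, and let $C_\star$ be the
irreducible component containing $p_\star$. There are two cases:
\begin{enumerate}
\item (Type I) $f(C_\star)\subset Y_0$;
\item (Type II) $f(C_\star)\not\subset Y_0$.
\end{enumerate}
A finite cover of $\C^*$ acts on $C$ and makes $f$ equivariant. In type I it acts
trivially on $C_\star$, by stability. In type II it acts nontrivially, since
otherwise $f(C_\star)$ would be a connected set of fixed points meeting $Y_0$. So the
weight of $\ps_\star$ is zero in type I and nonzero in type II. In particular, the
type is constant on each $\cF$. Sorting the contributions by type, we write
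\begin{equation}\label{eq:F}
F=z+i^*\mu+F^{\I}+F^{\II}.
\end{equation}

In type I the class $\ps_\star$ is nilpotent, so
$F^{\I}_d\in H_Y[\lambda,\lambda^{-1},z^{-1}]$. In type II it is a nonzero multiple
of $\lambda$ plus a nilpotent class. We may then expand $1/(z-\ps_\star)$ in powers of
$\lambda^{-1}$ instead of $z^{-1}$. Let $\widehat F^{\II}$ be the series obtained from
$F^{\II}$ in this way. Its coefficients lie in $H_Y[z](\!(\lambda^{-1})\!)$. It is an
admissible input, by Lemma \ref{lem:RR} and because maps of type II have nonzero
degree.

The next lemma is the key step, and it is where semi-positivity is needed.

\begin{lemma}[Cancellation of poles]\label{lem:poles}
The series $\Gamma F^{\II}$ and $\Gamma\widehat F^{\II}$ have coefficients in
$H_Y[\lambda,\lambda^{-1},z]$, and they are equal.
\end{lemma}

\begin{proof}
Consider a nonzero contribution of a component $\cF\subset\cK_{n,\gamma}(W)$ of type
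II, with insertions $\tilde\mu_{d_1},\dots,\tilde\mu_{d_n}$. Put
$d=\gamma+\sum_id_i$ and $\delta_j=\delta_j(d)$. By Lemma \ref{lem:RR}, the bundle
$M_j$ has age $\langle\delta_j\rangle$ at $p_\star$. In particular
$\ell\delta_j\in\Z$. On $\cF$ define the jet bundle
\[
V_j=\pi_*\Bigl(f^*M_j(-p_\star)\big/f^*M_j\bigl(-(\ell\delta_j+1)p_\star\bigr)\Bigr).
\]
It has a filtration with quotients $\pi_*(f^*M_j(-kp_\star)|_{p_\star})$ for
$1\le k\le\ell\delta_j$. Push-forward from the gerbe $p_\star$ takes invariants. So
the $k$-th quotient is zero unless $a=k/\ell$ is congruent to $\delta_j$ modulo $\Z$.
In that case it is a line bundle with first Chern class $\rho_j+\lambda+a\ps_\star$,
where $\rho_j$ is pulled back by $ev_\star$. Therefore
\[
e\bigl(V_1\oplus\dots\oplus V_r\bigr)=\Gamma_d(\lambda,\ps_\star).
\]

The sections $f^*u_j$ vanish along $p_\star$, so they define an invariant section of
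$\bigoplus_jV_j$. Suppose that it vanishes at a map $f:C\to W$. Then each $f^*u_j$
vanishes on the divisor $(\ell\delta_j+1)p_\star$, whose degree exceeds $\delta_j$. On
the other hand, Lemma \ref{lem:W}(3) and the inequalities $\delta_j(d_i)\ge0$ give
\[
\deg\bigl(f^*M_j|_{C_\star}\bigr)\le\gamma(M_j)\le\delta_j .
\]
So every $f^*u_j$ vanishes identically on $C_\star$. Thus $f(C_\star)$ lies in
$P\cap\{y=0\}=Y_0$, which is impossible in type II.

The section is therefore nowhere zero, and $\Gamma_d(\lambda,\ps_\star)=0$ on $\cF$.
In either expansion of $1/(z-\ps_\star)$ we get
\[
\frac{\Gamma_d(\lambda,z)}{z-\ps_\star}
=\frac{\Gamma_d(\lambda,z)-\Gamma_d(\lambda,\ps_\star)}{z-\ps_\star}.
\]
The right side is a polynomial in $z$ that does not depend on the expansion. The
lemma follows from the projection formula.
\end{proof}

\begin{lemma}\label{lem:split}
We have
$z+i^*\mu+\widehat F^{\II}+F^{\I}=J^{Y,\lambda}\bigl(i^*\mu+\widehat F^{\II}\bigr)$.
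\end{lemma}

\begin{proof}
Let $f:C\to W$ be of type I, and let $C_0$ be the largest connected subcurve that
contains $p_\star$ and maps into $Y_0$. The rest of $C$ consists of $m\ge0$ trees,
each attached to $C_0$ at one node. With that node as its last marking, each tree is
a fixed stable map of type II. Conversely, gluing maps of type II to a stable map to
$Y_0$ gives a map of type I. The smoothing parameters of these nodes have nonzero
weight, so the nodes persist along the fixed locus.

Order the trees, which gives a cover of degree $m!$. By the description of gluing in
\cite[\S5]{AGV}, the locus of type I then becomes a disjoint union of fiber products
\[
\cK_{n_0+m,\beta}(Y)\times_{(\Ib Y)^m}(\cF_1\times\dots\times\cF_m).
\]
The union runs over all distributions of the degree and the markings, and over all
components $\cF_k$ of type II. At the $k$-th node, the evaluation $ev_k$ on the first
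factor is matched with $\iota\circ ev_\star$ on $\cF_k$.

Apply the normalization sequence at these nodes to the obstruction theory, as in the
splitting axiom \cite[\S5.3]{AGV}. The fixed part gives the pullback of
$[\cK_{n_0+m,\beta}(Y)]^{\vir}\times\prod_k[\cF_k]^{\vir}$ by the diagonal of
$(\Ib Y)^m$. The moving part consists of $R^\bullet\pi_*f^*\mathcal N$ on $C_0$ and,
for each $k$, of $N^{\vir}_{\cF_k}-ev_k^*\mathcal N^{\inv}$ and the line that smooths
the node. If the node has order $\ell_k$, this line has first Chern class
$(-\ps_k-\ps_{\star,k})/\ell_k$, where $\ps_{\star,k}$ is the class $\ps_\star$ of
$\cF_k$. Hence
\[
\frac{ev_\star^*e(\mathcal N^{\inv})}{e(N^{\vir})}
=\frac{ev_\star^*e(\mathcal N^{\inv})}{e(R^\bullet\pi_*f^*\mathcal N)}\
\prod_{k=1}^m\left(\frac{ev_k^*e(\mathcal N^{\inv})}{e(N^{\vir}_{\cF_k})}\cdot
\frac{\ell_k}{-\ps_k-\ps_{\star,k}}\right).
\]

The first factor on the right is the inverse Euler class of
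$R^\bullet\pi_*(f^*\mathcal N(-p_\star))$. Since $R^\bullet\pi_*\cO(-p_\star)=0$, the
summand $\C_{-\lambda}$ of $\mathcal N$ contributes nothing. So this factor is
$1/e(\mathcal E\otimes\C_\lambda)$, the twist that defines $J^{Y,\lambda}$.

Now push forward to $\cK_{n_0+m,\beta}(Y)$ and sum over all choices of the $k$-th
tree. The $k$-th factor gives exactly the sum that defines $F^{\II}$, with $z$
replaced by the nilpotent class $-\ps_k$; the number $\ell_k$ is the one contained in
$(\widetilde{ev_\star})_*$. So the $k$-th node carries the insertion
$ev_k^*\widehat F^{\II}(-\ps_k)$. The other $n_0$ markings carry $i^*\mu$.

Finally, if the $k$-th tree receives $n_k$ of the $n$ markings, distributing the
markings turns $1/n!$ into $1/(n_0!\,n_1!\cdots n_m!)$. The factors $1/n_k!$ with
$k\ge1$ are part of $\widehat F^{\II}$. The remaining factor $1/(n_0!\,m!)$ is the one
obtained by expanding \eqref{eq:J} at the input $i^*\mu+\widehat F^{\II}$.
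\end{proof}

\subsection{Statement of the main theorem and proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $Y$ be the smooth zero locus of a regular section of a direct sum of
semi-positive line bundles on a smooth Deligne--Mumford stack $X$ with projective
coarse moduli. Let $\mu$ be an admissible series as in \S\ref{ss:main}. Define
$J^{X,tw}$ by \eqref{eq:tw}, and put $\mu^{tw}=[J^{X,tw}]_+-z$. Then
\[
i^*J^{X,tw}=J^Y(i^*\mu^{tw}).
\]
\end{theorem}

\begin{proof}
Put $G=\Gamma F$. By \eqref{eq:F} and Lemma \ref{lem:poles}, each $G_d$ is a Laurent
polynomial in $z$ and $\lambda$. By \eqref{eq:poly}, it has no negative powers of
$\lambda$. So $G_d\in H_Y[\lambda,z,z^{-1}]$.

Lemmas \ref{lem:poles} and \ref{lem:split} give
\[
G=\Gamma\bigl(z+i^*\mu+F^{\I}+\widehat F^{\II}\bigr)
=\Gamma J^{Y,\lambda}\bigl(i^*\mu+\widehat F^{\II}\bigr).
\]
By Proposition \ref{prop:untwist}, we have $G=J^Y([G]_+-z)$. In each degree this is an
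identity between finite sums of polynomials in $\lambda$, so we may set $\lambda=0$.

By Lemma \ref{lem:limit}, the result is an identity of series supported on $D'$. Apply
the addition map $D'\to D$. It sends the class of a curve in $Y_0$ to its class in
$\Eff(X)$. Since it preserves the weights, Lemma \ref{lem:limit} shows that it sends
$G|_{\lambda=0}$ to $i^*J^{X,tw}$. We obtain $i^*J^{X,tw}=J^Y(i^*\mu^{tw})$.
\end{proof}

\end{document}
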